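# Real Gleason roots, necklaces and subset sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Chen, Li and Qian gave explicit bijections between nine sets, including the real roots of the Gleason polynomial $G_n$ and its irreducible factors modulo 2. We add a tenth set, the subsets of $\{1,\dots,n-1\}$ with sum $1$ modulo $n$. The size of the subset equals the number of negative points on the critical orbit. We also extend the correspondence to every residue. This answers both questions at the end of their paper. The main tool is a size-preserving bijection between binary necklaces and subsets with prescribed sum. It also solves bijective problems of Chan, Dougherty-Bliss–Elizalde, Oh–Park and Ahlbach–Swanson.

## 1. Introduction

A *necklace* $\nu$ is a word up to rotation. Its *co-period* $e(\nu)$ is the order of its group of rotational symmetries, and $\nu$ is *primitive* if $e(\nu)=1$. For $n\ge1$ and $r\in\mathbb Z$ we use the following sets.

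- $R(n)$: the real roots of $G_n$, that is, the real $c$ for which $0$ has exact period $n$ under $z^2+c$.
- $\mathrm{CUP}(n)$: the $n$-cycles $\sigma$ of $\{1,\dots,n\}$ that first decrease and then increase. We write $\mathrm{CUP}_k(n)$ for those with $\sigma(k)=1$.
- $N^-(n)$: the primitive binary necklaces of length $n$ with an odd number of ones.
- $\tilde N^+(n)$: the primitive binary necklaces of length $n$ with an even number of ones, together with the squares of the elements of $N^-(n/2)$ when $n$ is even.
- $N_r(n,k)$: the binary necklaces of length $n$ with $k$ ones and co-period dividing $r$.
- $S_r(n)$: the subsets of $\{1,\dots,n-1\}$ with sum $\equiv r \pmod n$.
- $\bar S_r(n,k)$: the $k$-subsets of $\{0,\dots,n-1\}$ with sum $\equiv r\pmod n$.

### 1.1 Previous results

Buff, Floyd, Koch and Parry [BFKP] showed that $|R(n)|$ is the number of irreducible factors of $G_n$ modulo 2. Baker, Chen, Li and Qian [BCLQ, Theorem 1] made this bijective. They gave explicit bijections between these nine sets:

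- $R(n)$, $\mathrm{CUP}(n)$, $N^-(n)$ and $\tilde N^+(n)$;
- the primitive binary necklaces of length $n$, up to exchanging 0 and 1;
- the $n$-cycles of the doubling map, up to $x\mapsto -x$;
- the irreducible factors of $G_n$ modulo 2;
- the irreducible polynomials over $\mathbb F_2$ of degree $n$ and trace 1;
- the irreducible polynomials over $\mathbb F_2$ of degree $n$ and trace 0, or of degree $n/2$ and trace 1.

The maps to polynomials depend on a choice of normal basis. In [BCLQ, §6.2] they asked two questions.

1. Can $S_1(n)$ be added to this list, with $\mathrm{CUP}_{k+1}(n)$ corresponding to the subsets of size $k$?
2. Is there an explicit bijection between $S_0(n)$ and all binary necklaces of length $n$ with an odd number of ones? Why are the formulas for $|S_0(n)|$ and $|S_1(n)|$ so similar?

The best result on these questions is due to Dougherty-Bliss and Elizalde [DE]. Using generating functions, they proved the equality of cardinalities in Question 1. They also determined when $|\bar S_r(n,k)|=|N_r(n,k)|$; in particular this holds if $n$ or $k$ is odd. They left bijective proofs open.

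Bijections between necklaces and subsets were known in special cases. If $\gcd(n,k)=1$, one simply translates the subset. For odd $n$ and $r=0$, Chan [Ch] solved a problem of Stanley by a bijection that uses discrete logarithms in finite fields. It yields the bijection in Question 2 for odd $n$, but it does not preserve $k$. Li and Zhou [LZ] extended Chan's result to every alphabet size coprime to $n$. For the analogous problem with multisets, raised in [ACH, Ch], Oh and Park [OP] found a bijection when the modulus or the size is prime.

### 1.2 New results

None of the bijections below is obtained by listing two sets known to have the same size. The constructions prove the equalities of cardinalities.

**Theorem 1.** Let $n\ge1$.

**(a)** There is an explicit bijection $R(n)\to S_1(n)$ under which the size of the subset equals the number of negative points on the critical orbit. Equivalently, $\mathrm{CUP}_{k+1}(n)$ is mapped onto the $k$-element members of $S_1(n)$.

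**(b)** For every $r$ there is an explicit bijection
$$\bigsqcup_{e\mid\gcd(n,r),\ e\text{ odd}} N^-(n/e)\;\longrightarrow\;S_r(n).$$
Hence $S_r(n)$ is in explicit bijection both with the real roots and with the irreducible factors modulo 2 of $\prod_{e\mid\gcd(n,r),\ e\text{ odd}}G_{n/e}$.

Part (a) answers Question 1, and part (b) with $r=0$ answers Question 2. Both come from the next theorem. An *operation* means an arithmetic operation or comparison on integers of $O(\log n)$ bits, with $r$ reduced modulo $n$.

**Theorem 2.** For all $n\ge1$, $0\le k\le n$ and $r$, there is an explicit bijection
$$\Phi:\ N_{r-\binom k2}(n,k)\longrightarrow \bar S_r(n,k).$$
Both $\Phi$ and $\Phi^{-1}$ take $O(n^2\log n)$ operations, and only $O(n\log n)$ if $\gcd(n,k,2r)=1$.

If $n$ or $k$ is odd, every co-period is an odd divisor of $k$, so it divides $\binom k2$. Thus
$$N_{r-\binom k2}(n,k)=N_r(n,k)\qquad(n\text{ or }k\text{ odd}).\tag{1}$$
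For odd $n$ and $r=0$, Theorem 2 therefore solves the size-preserving form of Stanley's problem, left open in [Ch] and [DE, §2.4].

Let $\operatorname{inv}(w)=\#\{i<j:w_i>w_j\}$. The *content* of a word is its multiset of letters.

**Theorem 3.** Let $r\in\mathbb Z$.

**(a)** Over any totally ordered alphabet, there is an explicit content-preserving bijection from necklaces of length $n$ with co-period dividing $r$ to words of length $n$ with $\operatorname{inv}\equiv r\pmod n$. The same holds with the major index in place of $\operatorname{inv}$.

**(b)** For all $m\ge1$ and $k\ge0$, there is an explicit bijection from necklaces with $k$ ones, $m$ zeros and co-period dividing $r$ to $k$-multisets of $\mathbb Z/m$ with sum $r$.

Part (b) with $r=0$ answers the question that ends [OP]. Part (a) gives a bijective proof that the statistic "flex" is equidistributed with the major index modulo $n$. Ahlbach and Swanson [AS] deduce the Kraśkiewicz–Weyman theorem from that equidistribution, and they raise the problem of proving it bijectively.

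The bijection in Theorem 1(a) applies $\Phi$ repeatedly. We show that it needs at most $n$ rounds on average, but we do not prove a polynomial worst-case bound for it.

**Method.** We turn a necklace into a subset one prime factor of $n$ at a time, passing through rectangular arrays. This imitates the fast Fourier transform of Cooley and Tukey [CT]. Each step takes consecutive differences modulo a prime. The difference map on cyclic words is classical: see [Le], the map $\Xi^{-1}$ of [BCLQ], and the related bijection in [GrM].

## 2. Differences modulo a prime

Fix a prime $p$, an integer $M\ge1$ and a subgroup $H\le\mathbb Z/M$. Let $W$ be the set of $M$-periodic sequences $f=(f_i)_{i\in\mathbb Z}$ in $\mathbb F_p$. The group $H$ acts on $W$ by shifting indices. Let $H_f$ be the stabilizer of $f$ and put $e(f)=|H_f|$, so that $M/e(f)$ generates $H_f$. Define
$$\Sigma f=\sum_{i=0}^{M-1}f_i,\qquad \tau(f)=\sum_{i=0}^{M/e(f)-1}f_i,\qquad(\Delta f)_i=f_{i+1}-f_i .$$
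The functions $e,\Sigma,\tau$ are constant on $H$-orbits, and
$$\Sigma f=e(f)\,\tau(f).\tag{2}$$
Both $\Delta$ and scalar multiplication are well defined on orbits. We use the same letter for a sequence and its orbit.

A sequence $g\in W$ has an antiderivative $f\in W$, meaning $\Delta f=g$, exactly when $\Sigma g=0$. The antiderivatives are then the sequences $f+t$ with $t\in\mathbb F_p$. Any shift in $H$ that carries $f$ to some $f+t$ lies in $H_g$, and the generator $M/e(g)$ of $H_g$ carries $f$ to $f+\tau(g)$. So there are two cases.

- **(D0)** If $\tau(g)=0$, the antiderivatives lie in $p$ different orbits, and $H_f=H_g$.
- **(D1)** If $\Sigma g=0$ and $\tau(g)\ne0$, they lie in a single orbit, and $e(g)=p\,e(f)$.

We need to label the $p$ orbits in case (D0) compatibly with scalars. Let $P$ be the largest power of $p$ dividing $M$.

**Lemma 4.** There is an explicit $H$-invariant function $\lambda:W\to\mathbb F_p$ such that:

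1. $\lambda(af)=a\lambda(f)$ for $a\in\mathbb F_p^\times$;
2. if $\tau(\Delta f)=0$, then $\lambda(f+t)=\lambda(f)+t$ for $t\in\mathbb F_p$;
3. if $\tau(\Delta f)\ne0$, then $\lambda(f)=0$;
4. if $\Sigma f\neq0$, then $\lambda(\Delta^{P-1}f)\ne0$.

*Proof.* Let $\bar f_i=(M/P)^{-1}\sum_{j=0}^{M/P-1}f_{i+jP}$. We define $\lambda$ in three cases. Each case is stable under shifts in $H$, nonzero scalars and addition of constants.

*Case 1: $\bar f$ is constant.* Let $\lambda(f)$ be that constant. Some shift carries $f$ to $f+\tau(\Delta f)$, and it fixes $\bar f$. Hence $\tau(\Delta f)=0$, and properties 1–3 hold.

*Case 2: $\bar f$ is not constant and $\tau(\Delta f)\neq0$.* Let $\lambda(f)=0$.

*Case 3: $\bar f$ is not constant and $\tau(\Delta f)=0$.* Put $g=\Delta f$. For $a\in\mathbb F_p^\times$, choose $x(a)\in H$ so that the word $(ag_{x(a)},\dots,ag_{x(a)+M-1})$ is lexicographically least, using the order $0<1<\dots<p-1$. Then $x(a)$ is unique modulo $H_g$, which equals $H_f$ by (D0). So
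$$\lambda(f)=-\sum_{a\in\mathbb F_p^\times}f_{x(a)}$$
is well defined and $H$-invariant. Replacing $f$ by $bf$ replaces $x(a)$ by $x(ab)$, which gives property 1. Replacing $f$ by $f+t$ leaves $x(a)$ unchanged and adds $-(p-1)t=t$, which gives property 2.

For property 4, let $E$ be the shift by one. In $\mathbb F_p[E]$ we have $(E-1)^{P-1}=1+E+\dots+E^{P-1}$. The map $f\mapsto\bar f$ commutes with $\Delta=E-1$. Hence $\overline{\Delta^{P-1}f}$ is the nonzero constant $(M/P)^{-1}\Sigma f$, and Case 1 applies. ∎

For $u\in\mathbb Z$, define
$$\mathcal A_u=\{f:\ e(f)\mid u,\ \Sigma f=1\}/H,\qquad 
\mathcal B_u=\{f:\ e(f)\mid u,\ \tau(f)=u/e(f)\text{ in }\mathbb F_p\}/H .$$

**Proposition 5.** For every $u$ there is an explicit bijection $\mathcal A_u\to\mathcal B_u$.

*Proof.* We give three rules. Rules I and III cover all cases, and Rule II is a shortcut.

**Rule I: $p\nmid u$.** If $e(f)\mid u$, then $p\nmid e(f)$. By (2), the condition $\tau(f)=u/e(f)$ is then equivalent to $\Sigma f=u$. Use $f\mapsto uf$.

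**Rule II: $p\mid u$, and an $H$-invariant $w\in W$ with $\Sigma w=1$ is given.** Applying (2) to $w$ shows $p\nmid|H|$. So $\mathcal B_u$ is defined by $e(f)\mid u$ and $\Sigma f=0$. Use $f\mapsto f-w$, which commutes with $H$.

**Rule III: $p\mid u$.** Put
$$V=\{f:\ pe(f)\mid u\}/H,\qquad Z=\{f:\ e(f)\mid u,\ pe(f)\nmid u,\ \tau(f)\ne0\}/H,$$
and let $V^0=\{g\in V:\Sigma g=0\}$. Since $\Sigma f=1$ forces $p\nmid e(f)$, we have
$$\mathcal A_u=\{f\in V:\Sigma f=1\},\qquad 
\mathcal B_u=\{g\in V:\tau(g)=0\}\sqcup\{g\in Z:\tau(g)=u/e(g)\}.\tag{3}$$

By (D0) and (D1), $\Delta$ maps $V$ into $V^0\sqcup Z$. Conversely, every $g\in V^0\sqcup Z$ has antiderivatives, and they lie in $V$. For $g\in V^0$ this holds because $e(f)\mid e(g)$. For $g\in Z$ we have $p\mid e(g)$, so $\Sigma g=0$, and (D1) gives $pe(f)=e(g)\mid u$. Properties 2 and 3 of Lemma 4 now show that $\Delta$ restricts to bijections
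$$\{f\in V:\lambda(f)=0\}\longrightarrow V^0\sqcup Z,\tag{4}$$
$$\{f\in V:\lambda(f)=1\}\longrightarrow\{g\in V:\tau(g)=0\}.\tag{5}$$

On the vertex set $V\sqcup Z$, draw an arrow $f\to\Delta f$ whenever $f\in V$ and $\lambda(f)=0$. By (4), this graph is a disjoint union of directed cycles and directed paths, where a path may be a single vertex. The first vertices of the paths form the set $\{f\in V:\Sigma f\ne0\}$. The last vertices form the set $\{f\in V:\lambda(f)\ne0\}\sqcup Z$.

Following the paths is a bijection from first vertices to last vertices. It commutes with $\mathbb F_p^\times$ by property 1. Each $\mathbb F_p^\times$-orbit of first vertices contains exactly one element of $\mathcal A_u$. Each $\mathbb F_p^\times$-orbit of last vertices contains exactly one element of
$$\{f\in V:\lambda(f)=1\}\sqcup\{g\in Z:\tau(g)=u/e(g)\}.$$
By (3) and (5), this set is in bijection with $\mathcal B_u$.

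Concretely, start at $f\in\mathcal A_u$ and follow the arrows to the last vertex $g$. Output $\Delta g/\lambda(g)$ if $g\in V$, and $\frac{u/e(g)}{\tau(g)}\,g$ if $g\in Z$. ∎

**Cost.** Rules I and II take $O(M)$ field operations. In Rule III, each path has at most $P-1<M$ arrows, by property 4. The least rotation and the period of a word can be found in linear time [Bo, KMP]. Viewing $f$ as a word of $|H|$ letters, each of length $M/|H|$, we can thus compute $e$, $\tau$ and $\lambda$ in $O(pM)$ operations. To follow an arrow backwards, take any antiderivative $f$ and replace it by $f-\lambda(f)$. So Rule III and its inverse take $O(pM^2)$ operations.

## 3. Proof of Theorem 2

Fix $n,k,r$. For $d\mid n$, a *$d$-array* is a function
$$a:\{0,\dots,d-1\}\times\mathbb Z/(n/d)\to\{0,1\}$$
with exactly $k$ ones. The group $\mathbb Z/(n/d)$ rotates the columns. Let $e(a)$ be the order of the stabilizer of $a$, and let $J(a)=\sum_{j,x}j\,a(j,x)\in\mathbb Z$. Let $X_d$ be the set of rotation classes of $d$-arrays satisfying
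$$J(a)+d\binom k2\equiv r\pmod{d\,e(a)}.\tag{$*_d$}$$

A $1$-array is a word and has $J=0$, so $X_1=N_{r-\binom k2}(n,k)$. An $n$-array is a subset of $\{0,\dots,n-1\}$ with sum $J$, and it has $e=1$, so $X_n=\bar S_r(n,k)$.

We construct a bijection $X_d\to X_{pd}$ whenever $p$ is prime and $pd\mid n$. The map $\Phi$ is the composite of these bijections, with the prime factors of $n$ taken in nondecreasing order. Put $m=n/(pd)$.

### Step 1: Blocks and patterns

Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. For a $d$-array $a$ and a $pd$-array $a'$, define *blocks*
$$B(j,x)=\{y\in\mathbb F_p:a(j,x-my)=1\},\qquad B'(j,x)=\{y\in\mathbb F_p:a'(j+dy,x)=1\},$$
where $0\le j<d$ and $x\in\mathbb Z$. This identifies $d$-arrays and $pd$-arrays with the families of subsets of $\mathbb F_p$ that have total size $k$ on $0\le x<m$ and satisfy, respectively,
$$B(j,x+m)=B(j,x)+1,\qquad B'(j,x+m)=B'(j,x).\tag{6}$$
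In both cases, rotating the array shifts $x$.

The *pattern* of an array records each block up to translation in $\mathbb F_p$. By (6) it is $m$-periodic in $x$. Our bijection will preserve the rotation class of the pattern, so we treat one such class at a time.

Let $\Pi$ be the lexicographically least pattern in the class. For this comparison, encode each translation class by its least characteristic word, and read the pattern column by column. Let $m/h$ be the least period of $\Pi$. Every rotation class of arrays under consideration has representatives with pattern exactly $\Pi$. Two such representatives are in the same class exactly when they differ by a shift of $x$ by a multiple of $m/h$.

Call a cell $(j,x)$ a *slot* if its block is neither empty nor full. Among the cells with $0\le x<m$, let $M$ be the number of slots and $F$ the number of full blocks. Put
$$J=\sum_{j}\sum_{0\le x<m}j\,|B(j,x)|.$$
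The integers $M,F,J$ depend only on $\Pi$, and $h$ divides $M$, $F$ and $k$. For arrays with pattern $\Pi$ we have
$$J(a)=J,\qquad J(a')=J+dT,\qquad\text{where }T=\sum_j\sum_{0\le x<m}\ \sum_{y\in B'(j,x)}y\in\mathbb Z .$$

If $J\not\equiv r\pmod d$, neither $X_d$ nor $X_{pd}$ has an element with this pattern. Otherwise put
$$u=\frac{r-J}{d}-p\binom k2-F\binom p2,\qquad \kappa=(p-1)\binom k2+F\binom p2 .$$
Dividing the two congruences by $d$ gives
$$(*_d)\iff e(a)\mid u+\kappa,\qquad\qquad(*_{pd})\iff T-F\binom p2\equiv u\pmod{p\,e(a')}.\tag{7}$$

### Step 2: Patterns without slots

Suppose $M=0$. There is exactly one $d$-array $a$ and one $pd$-array $a'$ with pattern $\Pi$. They satisfy $e(a)=ph$, $e(a')=h$ and $T=F\binom p2$.

Since $k=pF$, we have $\kappa=k\cdot\frac{(p-1)k}{2}=kF\binom p2$, which is divisible by $ph$. So both conditions in (7) say that $ph\mid u$. When they hold, we map $a$ to $a'$.

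### Step 3: Patterns with slots

Suppose $M>0$. A block $B$ in a slot has a *sum* $s(B)=\sum_{y\in B}y\in\mathbb F_p$ and a *centre* $z(B)=s(B)/|B|\in\mathbb F_p$. Since $z(B+1)=z(B)+1$, its translation class contains exactly one block with each centre, and exactly one with each sum.

Number all slots by $i\in\mathbb Z$, in order of increasing $x$ and then increasing $j$, so that those with $0\le x<m$ receive the numbers $0,\dots,M-1$. Shifting $x$ by $m/h$ shifts $i$ by $M/h$. We apply Section 2 with $H$ the subgroup of order $h$ in $\mathbb Z/M$.

*The $d$-arrays.* By (6), a $d$-array $a$ with pattern $\Pi$ is the same thing as a sequence of centres $(z_i)$ with $z_{i+M}=z_i+1$. Put $\delta_i=z_{i+1}-z_i$. Then $\delta\in W$ and $\Sigma\delta=1$.

Every such $\delta$ arises from exactly $p$ sequences $z$, and these are shifts of one another by multiples of $M$. So rotation classes of $d$-arrays correspond bijectively to $H$-orbits of sequences $\delta$ with $\Sigma\delta=1$. The orbit of $z$, under a group of order $ph$, is $p$ times as large as the $H$-orbit of $\delta$. Hence $e(a)=e(\delta)$.

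The number $e(\delta)$ divides $h$, so it divides $k$ and $F$. It is prime to $p$ by (2). It also divides $(p-1)\binom k2$: for odd $p$ this is a multiple of $k$, and for $p=2$ the number $e(\delta)$ is an odd divisor of $k$. Thus $e(\delta)\mid\kappa$. By (7), $(*_d)$ holds exactly when $\delta\in\mathcal A_u$.

*The $pd$-arrays.* A $pd$-array $a'$ with pattern $\Pi$ is the same thing as a sequence of block sums $s\in W$. Rotation classes correspond to $H$-orbits, and $e(a')=e(s)$.

The integer $T-F\binom p2$ is the contribution of the slots to $T$. By periodicity it equals $e(s)T_1$, where $T_1$ is the contribution of the first $M/e(s)$ slots. We have $T_1\equiv\tau(s)\pmod p$. By (7), $(*_{pd})$ says that $e(s)T_1\equiv u\pmod{p\,e(s)}$. This holds exactly when $s\in\mathcal B_u$.

*The bijection.* Proposition 5 now matches the two sides. Let $j_i$ be the row of slot $i$ and $b_i$ the size of its block. We use the first rule in this table that applies.

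| Condition | Map |
|---|---|
| $p\nmid u$ | Rule I: $s_i=u\delta_i$ |
| $p\nmid k$ | Rule II: $s_i=\delta_i-b_i/k$ |
| $p\nmid J$ | Rule II: $s_i=\delta_i-j_ib_i/J$ |
| otherwise | Rule III |

The choice depends only on $\Pi$, so it can be recovered from the output. The sequences $b_i/k$ and $j_ib_i/J$ are $H$-invariant. They have sum 1, because empty and full blocks contribute multiples of $p$ to $k$ and to $J$. This completes the construction of $X_d\to X_{pd}$, and hence of $\Phi$.

### Step 4: Cost

There are at most $\log_2n$ prime steps. Apart from Rule III, each takes $O(n)$ operations in either direction, including a table of inverses modulo $p$. Rule III takes $O(pM^2)=O(n^2)$ operations, since $pM\le n$.

Suppose that $\gcd(n,k,2r)=1$ and that Rule III is reached. Then $p$ divides $n$, $k$, $J$ and $u$. Since $p$ divides $n$ and $k$, it is odd and does not divide $r$. But then $p\mid\binom p2$, and the definition of $u$ gives $p\mid r-J$, so $p\mid r$. This contradiction shows that Rule III is never used, and the total cost is $O(n\log n)$. ∎

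**Example.** Take $n=6$, $k=3$, $r=1$ and the necklace $111000$.

For $d=1$ and $p=2$, the three blocks all equal $\{0\}$. So $\delta=(0,0,1)$ and $u=-5$. Rule I gives $s=(0,0,1)$, which is the array with rows $110$ and $001$.

For $d=2$ and $p=3$, the blocks are $\{0,2\}$ and $\{1\}$, both with centre 1. So $\delta=(0,1)$, $J=1$ and $u=-9$. The third line of the table gives $s=(0,0)$, and the new blocks are $\{1,2\}$ and $\{0\}$. The elements $j+2y$ form the set $\{1,2,4\}$.

In the same way, $110100\mapsto\{0,3,4\}$ and $110010\mapsto\{0,2,5\}$.

## 4. Proof of Theorem 1

### Part (b)

Taking $e$-th powers identifies the disjoint union in the statement with $\bigsqcup_{k\text{ odd}}N_r(n,k)$. By (1), $\Phi$ maps this set bijectively onto the subsets of $\{0,\dots,n-1\}$ of odd size with sum $\equiv r$. Deleting $0$, if it is present, is a bijection from these subsets onto $S_r(n)$.

For the last assertion, apply [BCLQ, Theorem 1] to each $n/e$. The polynomials $G_{n/e}$ have no common real roots, because the exact periods differ. Modulo 2, every irreducible factor of $G_\ell$ has degree $\ell$ or $\ell/2$ [BFKP]. The numbers $n/e$ are distinct and have the same 2-adic valuation, so these polynomials have no common factors modulo 2 either. ∎

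For $r=1$ and odd $k$ we have $\gcd(n,k,2r)=1$. So this bijection $N^-(n)\to S_1(n)$ and its inverse take only $O(n\log n)$ operations.

Part (b) also explains the similarity of the formulas in Question 2. Substituting $|N^-(n)|=\frac1{2n}\sum_{d\mid n,\,d\text{ odd}}\mu(d)2^{n/d}$ recovers the known formula
$$|S_r(n)|=\frac1{2n}\sum_{d\mid n,\ d\text{ odd}}\Big(\sum_{e\mid\gcd(d,r)}e\,\mu(d/e)\Big)2^{n/d}.$$
The inner sum is $\mu(d)$ for $r=1$ and $\varphi(d)$ for $r=0$.

### Part (a)

We use two known results.

**(K1)** ([MT]; see [BCLQ, §1].) For $c\in R(n)$, list the critical orbit in increasing order, and let $\sigma_c$ be the permutation induced on it by $z^2+c$. Then $c\mapsto\sigma_c$ is a bijection $R(n)\to\mathrm{CUP}(n)$.

**(K2)** ([WR] and [BCLQ, §2.1 and Theorem 3]; see also [DE, §3.2], which credits Steinhardt and Archer–Elizalde.) For $\sigma\in\mathrm{CUP}_{k+1}(n)$, let $K(\sigma)$ be the binary word of length $n-1$ whose $i$-th letter is 1 exactly when $\sigma^i(k+1)\le k$. Sending $(\sigma,\epsilon)$ to the necklace of the word $K(\sigma)\epsilon$ is a bijection
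$$\mathrm{CUP}(n)\times\{0,1\}\to N^-(n)\sqcup\tilde N^+(n),$$
with an explicit inverse.

The point $0$ maps to the least point $c$ of the critical orbit. So $\sigma_c\in\mathrm{CUP}_{k+1}(n)$ exactly when that orbit has $k$ negative points. Also, $K(\sigma)$ has exactly $k$ ones when $\sigma\in\mathrm{CUP}_{k+1}(n)$.

If $e$ divides both $k$ and $1-\binom k2$, then $e\mid2$. The value $e=2$ satisfies both conditions exactly when $k\equiv2\pmod4$. Therefore
$$\bigsqcup_k N_{1-\binom k2}(n,k)=N^-(n)\sqcup\tilde N^+(n).$$
Put $Y=\bigsqcup_k\bar S_1(n,k)$. Composing (K2) with $\Phi$ gives a bijection $\Theta:\mathrm{CUP}(n)\times\{0,1\}\to Y$ such that
$$|\Theta(\sigma,\epsilon)|=k+\epsilon\qquad\text{for }\sigma\in\mathrm{CUP}_{k+1}(n).$$

We cancel the factor $\{0,1\}$ by an alternating walk, in the manner of Garsia and Milne [GaM]. Define two involutions of $Y$:
$$\alpha\,\Theta(\sigma,\epsilon)=\Theta(\sigma,1-\epsilon),\qquad\beta(y)=y\mathbin{\triangle}\{0\}.$$
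Each changes the size by $\pm1$. Let $Y_k^\alpha$ and $Y_k^\beta$ be the sets of $k$-element members of $Y$ whose size is raised by $\alpha$ and by $\beta$, respectively. Then
$$Y_k^\alpha=\Theta(\mathrm{CUP}_{k+1}(n)\times\{0\}),\qquad Y_k^\beta=\{y\in S_1(n):|y|=k\}.$$

Given $y\in Y_k^\alpha$, follow the walk $y,\alpha y,\beta\alpha y,\alpha\beta\alpha y,\dots$ until it first returns to size $k$, say at $y'$. It does return, because $\beta\alpha$ permutes a finite set.

The first step goes up, so all intermediate sizes exceed $k$. The number of steps is even, so the last step is an application of $\beta$ that goes down. Hence $y'\in Y_k^\beta$. Read backwards, the walk is $y',\beta y',\alpha\beta y',\dots$, stopped at its first return to size $k$. Exchanging the roles of $\alpha$ and $\beta$ therefore gives the inverse map. So $y\mapsto y'$ is a bijection $Y_k^\alpha\to Y_k^\beta$. Together with (K1), this proves (a). ∎

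**Average cost.** Call one application of $\beta\alpha$ a *round*. Fix $k$. The walks that start in $Y_k^\alpha$ begin their rounds at pairwise distinct elements of $Y$, because $\beta\alpha$ is injective and each walk stops at its first return to size $k$. All these elements have size congruent to $k$ modulo 2, and $Y$ has exactly $|\mathrm{CUP}(n)|$ such elements. Summing over $0\le k<n$ shows that the average number of rounds over $\mathrm{CUP}(n)$ is at most $n$.

## 5. Proof of Theorem 3

Write a $k$-subset $S\subseteq\{0,\dots,n-1\}$ as the binary word $b=b_{n-1}\cdots b_0$. Then $\operatorname{inv}(b)=\sum_{s\in S}s-\binom k2$. Theorem 2, with $r+\binom k2$ in place of $r$, gives a bijection
$$N_r(n,k)\longrightarrow\{b\in\{0,1\}^n\text{ with }k\text{ ones}:\ \operatorname{inv}(b)\equiv r \pmod n\}.\tag{8}$$

### Part (a)

Fix the content and use induction on the number of distinct letters. With one letter, both sides have one element if $n\mid r$, and both are empty otherwise.

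In general, encode a word $w$ as a pair $(b,w')$. The binary word $b$ has zeros at the positions of the smallest letter. The word $w'$, of length $n'$, is what remains when that letter is deleted. Then
$$\operatorname{inv}(w)=\operatorname{inv}(b)+\operatorname{inv}(w').\tag{9}$$

The necklace of $w$ determines the necklaces $\nu_1$ of $b$ and $\nu_2$ of $w'$. Their co-periods $e_1$ and $e_2$ both divide $n'$. Let $b^\circ$ and $w^\circ$ be their least representatives.

The rotations fixing $b^\circ$ act on $w'$ as the subgroup of order $e_1$ in $\mathbb Z/n'$. So each necklace with the given $\nu_1,\nu_2$ is represented exactly once among the pairs
$$(b^\circ,\ w^\circ\text{ rotated by }i),\qquad 0\le i<n'/\operatorname{lcm}(e_1,e_2).$$
Each of these necklaces has co-period $\gcd(e_1,e_2)$.

Now consider the conditions
$$0\le r'<n',\qquad e_2\mid r',\qquad e_1\mid r-r'.\tag{10}$$
By the Chinese remainder theorem, they have a solution exactly when $\gcd(e_1,e_2)\mid r$. In that case there are $n'/\operatorname{lcm}(e_1,e_2)$ solutions, and we match $i$ with the least solution plus $i\operatorname{lcm}(e_1,e_2)$. This identifies necklaces with co-period dividing $r$ with triples $(\nu_1,\nu_2,r')$ satisfying (10).

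By induction, pairs $(\nu_2,r')$ with $0\le r'<n'$ and $e_2\mid r'$ correspond bijectively to words $v'$ with the content of $w'$, where $r'\equiv\operatorname{inv}(v')\pmod{n'}$. Since $e_1\mid n'$, the last condition in (10) becomes $\nu_1\in N_{r-\operatorname{inv}(v')}(n,n')$.

By (8), these $\nu_1$ correspond to the binary words $b^*$ with $n'$ ones such that $\operatorname{inv}(b^*)+\operatorname{inv}(v')\equiv r\pmod n$. By (9), the pairs $(b^*,v')$ are exactly the required words.

For the major index, compose with Foata's content-preserving bijection [Fo], which converts the major index into $\operatorname{inv}$. ∎

Ahlbach and Swanson [AS] define $\operatorname{flex}(w)$ as the co-period of $w$ times the lexicographic rank of $w$ among its distinct rotations. On the words of a necklace with co-period $e$, flex takes each of the values $e,2e,\dots,n$ once. Apply part (a) to the necklace of $w$ with $r=\operatorname{flex}(w)$. The result is a content-preserving bijection on words that sends flex to the major index modulo $n$.

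### Part (b)

Put $n=k+m$ and $g=\gcd(k,m)$. Given a word with $k$ ones and $m$ zeros that begins with 0, record for each 1 the number of zeros to its right. This is a bijection onto the $k$-multisets of $\{0,\dots,m-1\}$, and it sends $\operatorname{inv}$ to the sum.

By (8), it therefore suffices to match two kinds of words inside each necklace:

1. words with $\operatorname{inv}\equiv r\pmod n$;
2. words beginning with 0 with $\operatorname{inv}\equiv r\pmod m$.

Moving the first letter to the end changes $\operatorname{inv}$ by $+k$ if that letter is 0, and by $-m$ if it is 1. So $\operatorname{inv}$ is constant modulo $g$ on a necklace. If this constant differs from $r$ modulo $g$, neither kind occurs.

Otherwise let $e$ be the co-period. Along the $n/e$ successive rotations, $\operatorname{inv}$ advances by $k$ modulo $n$. This progression has period $n/g$, so there are $g/e$ words of the first kind. Along the $m/e$ successive rotations that begin with 0, $\operatorname{inv}$ advances by $k$ modulo $m$. This progression has period $m/g$, so there are $g/e$ words of the second kind. Match the two kinds in lexicographic order. ∎
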